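\documentclass[11pt]{article}
\usepackage{amssymb, amsthm, amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{NN}[thm]{}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CA}{$C^*$-algebra}
\newcommand{\SCA}{$C^*$-subalgebra}
\newcommand{\ep}{\epsilon}
\newcommand{\af}{\alpha}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}

\title{A Short Proof of Lin's Theorem on\\ Asymptotic Unitary Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\phi$ and $\psi$ be unital monomorphisms from a unital AH-algebra
$C$ into a unital separable simple \CA\ $A$ of tracial rank zero. Lin
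proved that $\phi$ and $\psi$ are asymptotically unitarily equivalent
exactly when they agree in $KK(C,A)$, agree on traces, and have
vanishing rotation map. We give a short proof, which applies to every
unital separable amenable $C$ satisfying the Universal Coefficient
Theorem. The proof takes place in the algebra of continuous paths in
$A$. The two maps are conjugate modulo the paths that tend to zero in
trace, and the rotation condition shows that the resulting Cuntz pair
is trivial in $KK$-theory. No Bott maps and no Basic Homotopy Lemma
are needed.
\end{abstract}

\section{Introduction}

Unitary equivalence is too rigid a relation for most questions about
homomorphisms of \CA s, and two weaker relations have taken its place.
Unital homomorphisms $\phi,\psi:C\to A$ are \emph{approximately
unitarily equivalent} if a sequence of unitaries of $A$ conjugates
$\phi$ to $\psi$ in the limit. They are \emph{asymptotically unitarily
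equivalent} if the sequence can be replaced by a norm-continuous path
$\{u_t:t\ge0\}$, so that
$$
\lim_{t\to\infty}u_t^*\phi(c)u_t=\psi(c)\qquad(c\in C).
$$
The second relation is used to embed crossed products into AF-algebras
and to classify simple amenable \CA s (\cite{L}, \cite{Linv}).

Kishimoto and Kumjian \cite{KK} characterized the asymptotically inner
automorphisms of unital simple $A\T$-algebras of real rank zero. Their
invariant involves, besides $KK$-theory, a rotation map. Lin
\cite[Theorem 10.7]{L} extended their result to monomorphisms from an
arbitrary unital AH-algebra into a unital separable simple \CA\ of
tracial rank zero. In that setting $\phi$ and $\psi$ are asymptotically
unitarily equivalent if and only if
$$
[\phi]=[\psi]\ \text{in}\ KK(C,A),\qquad
\tau\circ\phi=\tau\circ\psi\ \ (\tau\in T(A)),\qquad
\tilde\eta_{\phi,\psi}=0.
$$
The last condition is recalled in \ref{rot}. Our purpose is to give a
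short proof of this theorem (Theorem \ref{main}).

Lin's proof starts from the approximate uniqueness theorem of
\cite{Lcd}, which gives a sequence of unitaries $u_n$. The obstruction
to joining $u_n$ to $u_{n+1}$ is a Bott map. Existence theorems for
Bott maps are proved and used to correct the $u_n$ coherently along an
inductive system for $C$. The corrected unitaries are then joined by
the Basic Homotopy Lemma of \cite{Lhom}. The extensions to targets of
tracial rank one (\cite{Linv}, \cite{LN}) follow the same plan, as do
all other proofs known to us.

We use none of these three ingredients. Let $P$ be the algebra of
bounded continuous paths in $A$ modulo those vanishing at infinity. Let
$J\subset P$ consist of the paths tending to zero in trace, and put
$Q=P/J$. Apart from a passage to $2\times2$ matrices, the proof has
three steps.
\begin{enumerate}
\item Equality of traces makes $\phi$ and $\psi$ conjugate in $Q$. So
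they define a Cuntz pair, with a class in $KK(C,J)$.
\item The group $K_1(Q)$ is zero, and $K_0(Q)$ is divisible and is
separated by traces. With this, the rotation condition and one exact
sequence show that the class vanishes.
\item A Cuntz pair with zero class becomes asymptotically unitarily
equivalent after some representation is added to both maps. Since $J$
is small in trace, there is room for that representation inside $\psi$
itself.
\end{enumerate}
The main outside tools are the Universal Coefficient Theorem and the
stable uniqueness theorem of Dadarlat and Eilers, a general fact about
$KK$-theory in which traces play no role. They are stated in Section 2
with the other standard results we quote. The inductive limit structure
of $C$ is never used, so $C$ may be any unital separable amenable \CA\
satisfying the Universal Coefficient Theorem.

The closest earlier work is Schafhauser's \cite{Sc}. The idea of
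dividing a uniqueness problem along the trace-kernel extension is his,
as is the use of a non-unital corner of $M_2(A)$. The method is
developed in \cite{CGSTW} and \cite{HW}. Those papers work with
sequences and obtain approximate unitary equivalence. Step 3 is handled
there by an absorption criterion and a non-stable $KK$-uniqueness
theorem, which Szab\'o \cite{Sz} has now proved in general. We argue
directly instead, adapting the excision argument of Matui and Sato
\cite{MS}. Path algebras, and diagonal arguments such as Lemma
\ref{diag}, are familiar from the purely infinite theory (\cite{Ph},
\cite{Ga}). Slowing down paths is a standard device of $E$-theory (see
\cite{MT}). What we add is the treatment of the trace-kernel extension
for paths, through the mapping torus of the shift on sequences, and the
argument of Step 2.

The paper is organized as follows. Section 2 fixes notation and lists
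the quoted results. Section 3 recalls the rotation map and shows that
Lin's conditions are necessary. Section 4 relates paths to sequences.
Section 5 treats the quotient $Q$, and Section 6 the ideal $J$. The
main theorem is proved in Section 7.

\section{Preliminaries}

\begin{NN}
Homomorphisms of \CA s are $*$-homomorphisms. We write $\mathcal N$ for
the class of separable amenable \CA s satisfying the Universal
Coefficient Theorem (UCT). It contains the AH-algebras. For a unital
\CA\ $B$, the set of tracial states is $T(B)$. Each $\tau\in T(B)$ is
extended to $M_k(B)$ as $\tau\otimes\mathrm{Tr}$, and so is defined on
$K_0(B)$. Put
$$
|b|_B=\sup_{\tau\in T(B)}|\tau(b)|,\qquad \|b\|_2=|b^*b|_B^{1/2}.
$$
The normalized trace of a matrix algebra is $\tr$.
\end{NN}

\begin{NN}\label{TAF}
Let $B$ be an infinite dimensional unital separable simple \CA\ of
tracial rank zero. We use the following basic facts
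\cite[Chapter 3]{Lbk}. The algebra $B$ has real rank zero, $T(B)$ is
not empty, and $M_k(B)$ has tracial rank zero. If $p,q\in B$ are
projections with $\tau(q)<\tau(p)$ for all $\tau\in T(B)$, then $q$ is
equivalent to a subprojection of $p$.

The definition of tracial rank zero provides finite dimensional \SCA s
$F_m\subset B$, with units $p_m$, such that $\|1-p_m\|_2\to0$ and, for
every $b\in B$,
$$
\|[p_m,b]\|\to0,\qquad \mathrm{dist}(p_mbp_m,F_m)\to0 .
$$
Let $E_m:B\to F_m$ be compression by $p_m$ followed by a conditional
expectation onto $F_m$. These maps are unital and completely positive,
and
\begin{equation}\label{Em}
\|E_m(ab)-E_m(a)E_m(b)\|\to0,\qquad \|E_m(b)-b\|_2\to0\qquad(a,b\in B).
\end{equation}
\end{NN}

\begin{NN}\label{KK}
Let $C\in\mathcal N$. The UCT (\cite{RS}, \cite[\S23]{Bl}) says that,
for separable $D$, the map
$KK(C,D)\to\mathrm{Hom}(K_*(C),K_*(D))$ is onto with kernel
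$\mathrm{Ext}(K_*(C),K_{*+1}(D))$. It implies that an element of
$KK(C,C)$ inducing an isomorphism on $K$-theory is invertible. As $C$
is amenable, $KK(C,\cdot)$ is half exact on all extensions of separable
\CA s (\cite{Sk}; see also \cite[25.6.3]{Bl}).

For arbitrary $D$, define $KK(C,D)$ to be the direct limit of
$KK(C,D_0)$ over the separable \SCA s $D_0\subset D$. Homotopy
invariance and half exactness pass to this limit. We also have:
\begin{quote}
\emph{If $K_*(D)$ is divisible and $x\in KK(C,D)$ is zero on
$K$-theory, then $x=0$.}
\end{quote}
Indeed, separable \CA s have countable $K$-theory. So there are
separable $D_0\subset D_1\subset\cdots\subset D$ such that $x$ comes
from $KK(C,D_0)$, it induces the zero map into $K_*(D_1)$, and each
element of $K_*(D_n)$ becomes divisible by all positive integers in
$K_*(D_{n+1})$. The closure of $\bigcup D_n$ has divisible $K$-theory.
Its Ext term vanishes, and the UCT gives $x=0$.
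\end{NN}

\begin{NN}\label{pair}
Let $I$ be an ideal of a \CA\ $Y$. A \emph{Cuntz pair} is a pair of
homomorphisms $f_0,f_1:D\to Y$ whose difference takes values in $I$.
For separable algebras it has a class $[f_0,f_1]\in KK(D,I)$
\cite[17.6]{Bl}, and the Kasparov product with this class is a
homomorphism
$$
[f_0,f_1]_*:KK(C,D)\to KK(C,I).
$$
This map is zero if $f_0=f_1$, and
$[f_0\circ h,f_1\circ h]_*=[f_0,f_1]_*\circ h_*$ for every homomorphism
$h$ into $D$. If $D=C$, it sends $[\id_C]$ to $[f_0,f_1]$.

These statements extend to non-separable algebras by taking limits over
separable $D_0\subset D$ and separable $Y_0\subset Y$ containing
$f_0(D_0)$ and $f_1(D_0)$, with ideal $Y_0\cap I$. In particular, if
$D=C$ and $[f_0,f_1]=0$, then the class already vanishes in
$KK(C,Y_0\cap I)$ for some such $Y_0$.
\end{NN}

For a Hilbert module $H$, let $\mathcal L(H)$ and $\mathcal K(H)$ be
the adjointable and the compact operators. The next theorem is
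\cite[Theorem 3.8]{DE}; a stable uniqueness theorem was found
independently by Lin \cite{Lst}. In \cite{DE} the pair acts on
$\ell^2(I)$. Our form follows by adding a zero representation to the
pair and counting it as part of $\sigma$.

\begin{thm}[Dadarlat--Eilers]\label{DE}
Let $C$ and $I$ be separable \CA s, and let $f_0,f_1:C\to\mathcal L(I)$
be a Cuntz pair with $[f_0,f_1]=0$ in $KK(C,I)$. Then there are a
countably generated Hilbert $I$-module $H$, a homomorphism
$\sigma:C\to\mathcal L(H)$, and a norm-continuous path of unitaries
$\{w_r:r\ge0\}$ in $1+\mathcal K(I\oplus H)$ such that
$$
\lim_{r\to\infty}\|(f_0\oplus\sigma)(c)\,w_r-w_r\,(f_1\oplus\sigma)(c)\|=0
\qquad(c\in C).
$$
\end{thm}

\begin{NN}\label{classical}
We need three classical facts about a unital separable \CA\ $D$.
\begin{itemize}
\item[(a)] If $D$ is amenable and $\tau\in T(D)$, then $\pi_\tau(D)''$
is hyperfinite \cite{Co}. For AH-algebras this is elementary, since
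$\pi_\tau(D)''$ is generated by an increasing sequence of finite type I
algebras.
\item[(b)] (Glimm's lemma, \cite[1.7.1]{BO}.) Suppose that $D$ acts
unitally and faithfully on a separable Hilbert space and contains no
non-zero compact operator. Then every unital completely positive map
$D\to M_k$ is a pointwise limit of maps $d\mapsto V^*dV$, with $V$ an
isometry defined on $\C^k$.
\item[(c)] (Excision, \cite{AAP}.) Given a pure state $\omega$ of $D$,
a finite set $\mathcal F\subset D$ and $\ep>0$, there is a positive
$a\in D$ of norm one with $\|a(d-\omega(d))a\|<\ep$ for all
$d\in\mathcal F$.
\end{itemize}
\end{NN}

\section{Rotation maps}

\begin{NN}\label{det}
Let $D$ be unital and $\tau\in T(D)$. The de la Harpe--Skandalis
determinant \cite{HS} of a piecewise smooth path of unitaries $g$ in
$M_k(D)$ is
$$
\Delta_\tau(g)=\frac1{2\pi i}\int\tau(g'(s)g(s)^*)\,ds .
$$
It is invariant under homotopies with fixed end points, and so is
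defined for all continuous paths. It is additive under concatenation
and under pointwise products. For a self-adjoint path $h$ on $[0,1]$
one has $\Delta_\tau(e^{ih})=\tau(h(1)-h(0))/2\pi$. If $g$ is a loop
based at $1$, then $\Delta_\tau(g)=\tau(x)$, where $x\in K_0(D)$
corresponds to $[g]\in K_1(SD)$ under Bott periodicity. Additivity
gives
\begin{equation}\label{conj}
\Delta_\tau(w^*gw)=\Delta_\tau(g)
\end{equation}
for any two paths of unitaries $w$ and $g$.
\end{NN}

\begin{df}\label{rot}
Let $C\in\mathcal N$ be unital, let $A$ be unital and separable, and
let $\phi,\psi:C\to A$ be unital monomorphisms. Their mapping torus is
$$
M=\{f\in C([0,1],A): f(0)=\phi(c),\ f(1)=\psi(c)\ \text{for some}\ c\in C\}.
$$
Let $\pi:M\to C$ send $f$ to $c$. Suppose that
$\tau\circ\phi=\tau\circ\psi$ for all $\tau\in T(A)$. During a homotopy
of unitaries in $M_k(M)$, the two end points trace out paths with equal
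determinants. Hence
$$
R([g])(\tau)=\Delta_\tau(g)
$$
defines a homomorphism $R:K_1(M)\to\mathrm{Aff}(T(A))$, the
\emph{rotation map}.

Following \cite[3.4]{L}, one writes $\tilde\eta_{\phi,\psi}=0$ if the
map induced by $\pi$ on total $K$-theory has a right inverse in
$\mathrm{Hom}_\Lambda(\underline K(C),\underline K(M))$ that carries
$K_1(C)$ into $\ker R$. We call $\theta\in KK(C,M)$ a
\emph{rotation-free section} if
$$
\pi_*\theta=[\id_C]\qquad\text{and}\qquad\theta(K_1(C))\subset\ker R.
$$
\end{df}

\begin{lem}\label{section}
In the setting of \ref{rot}, a rotation-free section exists if and only
if $[\phi]=[\psi]$ in $KK(C,A)$ and $\tilde\eta_{\phi,\psi}=0$.
\end{lem}

\begin{proof}
Let $\theta$ be a rotation-free section. The maps $\phi\circ\pi$ and
$\psi\circ\pi$ are homotopic, so composing with $\theta$ gives
$[\phi]=[\psi]$. The action of $\theta$ on total $K$-theory shows that
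$\tilde\eta_{\phi,\psi}=0$.

Conversely, suppose that $\tilde\eta_{\phi,\psi}=0$. Restrict the given
right inverse to $K_*(C)$, and lift it to $\theta'\in KK(C,M)$ by the
UCT. Then $\pi_*\theta'$ acts as the identity on $K_*(C)$, so it is
invertible. The element $\theta'\circ(\pi_*\theta')^{-1}$ is a
rotation-free section.
\end{proof}

The proof of necessity is that of \cite{KK} and \cite{L}.

\begin{lem}\label{nec}
Let $C$, $A$, $\phi$, $\psi$ be as in the first sentence of \ref{rot}.
If $\phi$ and $\psi$ are asymptotically unitarily equivalent, then they
agree on traces and have a rotation-free section.
\end{lem}

\begin{proof}
The traces clearly agree. Let $u_t$ implement the equivalence. The path
$u_t\oplus u_0^*$ starts in the identity component of the unitary group
of $M_2(A)$. Join it to $1$ and reparametrize, to get a path
$\{w_s:0\le s<1\}$ with $w_0=1$. Then
$$
h(c)(s)=w_s^*(\phi(c)\oplus0)w_s\quad(s<1),\qquad h(c)(1)=\psi(c)\oplus0
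$$
defines a homomorphism $h:C\to M_2(M)$ with $\pi_*[h]=[\id_C]$.

For a unitary $z\in M_k(C)$, the class $h_*[z]$ is represented by a
path $g$ with $g(s)=w_s^*(\phi(z)\oplus1)w_s$ for $s<1$. By
(\ref{conj}), $\Delta_\tau(g|_{[0,s]})=0$. Since $g$ is continuous at
$1$, $\Delta_\tau(g|_{[s,1]})\to0$ as $s\to1$. So $\Delta_\tau(g)=0$.
\end{proof}

\section{Paths and sequences}

In Sections 4--6, $B$ is an infinite dimensional unital separable
simple \CA\ of tracial rank zero, and $C$ is a unital separable
amenable \CA.

\begin{df}
Put
$$
P=C_b([0,\infty),B)/C_0([0,\infty),B),\qquad P_d=\ell^\infty(B)/c_0(B).
$$
Let $J\subset P$ and $J_d\subset P_d$ be the ideals of elements whose
representatives tend to zero in $\|\cdot\|_2$. Put $Q=P/J$ and
$Q_d=P_d/J_d$. We regard $B$ as the algebra of constants in $P$, $Q$,
$P_d$ and $Q_d$. Replacing $B$ by $M_k(B)$ replaces each of these
algebras by its $k\times k$ matrices.

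The shift $\af((b_n))=(b_{n+1})$ is an endomorphism of
$\ell^\infty(B)$. It induces automorphisms of $P_d$, $J_d$ and $Q_d$.
For any of these four algebras $X$, let
$$
T_\af X=\{f\in C([0,1],X): f(1)=\af(f(0))\}.
$$
We identify the $\af$-fixed elements of $X$ with the constant functions
in $T_\af X$.
\end{df}

\begin{NN}\label{glue}
A sequence $0=t_0<t_1<\cdots$ tending to infinity gives two
homomorphisms,
$$
e:P\to P_d\qquad\text{and}\qquad j:T_\af P_d\to P .
$$
The first is $e(b)=(b(t_n))_n$. To define the second, note that every
element of $T_\af P_d$ lifts to $T_\af\ell^\infty(B)$: take any
continuous lift $f$ and add $s\,(\af(f(0))-f(1))$. An element of
$T_\af\ell^\infty(B)$ is a bounded equicontinuous sequence
$f_n\in C([0,1],B)$ with $f_n(1)=f_{n+1}(0)$. Place $f_n$ on
$[t_n,t_{n+1}]$ to obtain a bounded continuous path. If $f_n\to0$
pointwise, in norm or in $\|\cdot\|_2$, then the convergence is
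uniform, and this path tends to zero in the same sense.

So $j$ is well defined and maps $T_\af J_d$ into $J$. In the same way
we get homomorphisms $e:Q\to Q_d$ and $j:T_\af Q_d\to Q$. All these
maps fix $B$.
\end{NN}

\begin{lem}\label{slow}
Let $X$ be a separable subset of $P$ or of $Q$. The sequence $(t_n)$
can be chosen so that $\af(e(x))=e(x)$ and $j(e(x))=x$ for all
$x\in X$.
\end{lem}

\begin{proof}
Let $b_1,b_2,\dots$ be paths representing a dense subset of $X$.
Subdivide each $[m,m+1]$ so finely that $b_1,\dots,b_m$ oscillate by
less than $1/m$ on each piece, and let $(t_n)$ list the division
points. Then $\|b_l(t_{n+1})-b_l(t_n)\|\to0$, so $e(b_l)$ is fixed by
$\af$. The element $j(e(b_l))$ is represented by the piecewise linear
interpolation of $b_l$, which differs from $b_l$ by a path vanishing at
infinity.
\end{proof}

\begin{lem}\label{diag}
Let $\phi,\psi:C\to B$ be homomorphisms. Suppose that there is a
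continuous path of unitaries $\{w_r:r\ge0\}$ in $P$ with
$w_r^*\phi(c)w_r\to\psi(c)$ for all $c\in C$. Then there is such a path
in $B$.
\end{lem}

\begin{proof}
By polar decomposition for large $t$, $w_0$ lifts to a unitary of
$C_b([0,\infty),B)$. So the whole path lifts to a continuous path of
unitaries $\tilde w_r$ in that algebra. Let $(c_l)$ be dense in $C$. By
compactness of $[n,n+1]$, there are $T_1<T_2<\cdots$ tending to
infinity such that
$$
\|\tilde w_r(t)^*\phi(c_l)\tilde w_r(t)-\psi(c_l)\|
\le\|w_r^*\phi(c_l)w_r-\psi(c_l)\|+1/n
$$
for $t\ge T_n$, $r\in[n,n+1]$ and $l\le n$. Let $r(t)$ be continuous
and map $[T_n,T_{n+1}]$ into $[n,n+1]$ for each $n$. Then
$u_t=\tilde w_{r(t)}(t)$ is the required path.
\end{proof}

\section{The tracial quotient}

A \emph{limit trace} on $Q_d$ is a trace of the form
$(b_n)\mapsto\lim_\omega\tau_n(b_n)$, where $\tau_n\in T(B)$ and
$\omega$ is a free ultrafilter. The shift permutes the limit traces.
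Call $(b_n)\in Q_d$ \emph{traceless} if $|b_n|_B\to0$, that is, if all
limit traces vanish on it. Similarly, in an algebra of the form
\begin{equation}\label{N}
N=\prod_i M_{k_i}\Big/\{(x_i):\tr(x_i^*x_i)\to0\},\qquad k_i\to\infty,
\end{equation}
call $(x_i)$ traceless if $\tr(x_i)\to0$. The first lemma reduces
questions about $Q_d$ to questions about matrices.

\begin{lem}\label{model}
Let $X$ be a separable unital \SCA\ of $Q_d$. There are an algebra $N$
as in (\ref{N}) and unital homomorphisms $\beta:X\to N$ and
$\gamma:N\to Q_d$ such that $\gamma\circ\beta$ is the inclusion. Both
maps send traceless elements to traceless elements.
\end{lem}

\begin{proof}
Let $F_m$ and $E_m$ be as in \ref{TAF}. If $\tau_m\in T(F_m)$, then by
(\ref{Em}) every weak$^*$ cluster point of $(\tau_m\circ E_m)$ lies in
$T(B)$. Hence
$$
\limsup_m|E_m(b)|_{F_m}\le|b|_B\qquad(b\in B).
$$
Also, the least size of a simple summand of $F_m$ tends to infinity.
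Otherwise a cluster point of the compressions of $E_m$ to summands of a
fixed size would be a unital finite dimensional representation of $B$.

Let $\tilde X\subset\ell^\infty(B)$ be a separable unital \SCA\ mapping
onto $X$. Choose $m(n)\ge n$ growing so quickly that
\begin{gather}
\|E_{m(n)}(a_nb_n)-E_{m(n)}(a_n)E_{m(n)}(b_n)\|\to0,\qquad
\|E_{m(n)}(b_n)-b_n\|_2\to0,\label{m1}\\
\limsup_n|E_{m(n)}(b_n)|_{F_{m(n)}}\le\limsup_n|b_n|_B\label{m2}
\end{gather}
for all $a,b$ in a countable dense subset of $\tilde X$. These
relations then hold on all of $\tilde X$. List the simple summands of
all the $F_{m(n)}$, in order, as one sequence $(M_{k_i})$. Then
$\prod_nF_{m(n)}=\prod_iM_{k_i}$ and $k_i\to\infty$.

By (\ref{m1}), $b\mapsto(E_{m(n)}(b_n))_n$ gives a unital homomorphism
$\tilde X\to N$. By (\ref{m2}) applied to $b^*b$, it factors through a
homomorphism $\beta:X\to N$. By (\ref{m2}) again, $\beta$ preserves
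traceless elements.

Since $|x|_B\le|x|_{F_m}$ for $x\in F_m$, the inclusion
$\prod_nF_{m(n)}\subset\ell^\infty(B)$ induces a homomorphism
$\gamma:N\to Q_d$ that preserves traceless elements. It is unital
because $\|1-p_m\|_2\to0$. Finally, $\gamma\circ\beta$ is the inclusion
by (\ref{m1}).
\end{proof}

\begin{lem}\label{Qd}
\begin{enumerate}
\item[(1)] Unital homomorphisms $\phi,\psi:C\to Q_d$ with
$\phi(c)-\psi(c)$ traceless for all $c$ are unitarily equivalent.
\item[(2)] A unitary $v\in Q_d$ commuting with a separable set
$Y\subset Q_d$ equals $e^{ih}$ for some self-adjoint $h\in Q_d$
commuting with $Y$.
\item[(3)] For every positive contraction $h\in Q_d$ there is a
projection $p\in Q_d$ with $p-h$ traceless.
\end{enumerate}
\end{lem}

\begin{proof}
By \ref{model}, it is enough to prove these statements with $N$ in
place of $Q_d$. For (3), choose projections $p_i\in M_{k_i}$ with
$|\tr(p_i-h_i)|\le1/k_i$.

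For (1), fix a free ultrafilter $\omega$, and let $N_\omega$ be the
tracial ultraproduct of the $M_{k_i}$. It is a $\mathrm{II}_1$ factor
and a quotient of $N$. The two maps $C\to N_\omega$ induce the same
trace $\tau$ on $C$. So they extend to trace-preserving embeddings of
the hyperfinite algebra $\pi_\tau(C)''$. These embeddings are unitarily
equivalent on each finite dimensional subalgebra. Hence they are
approximately unitarily equivalent in the trace norm.

Now let $(c_l)$ be dense in the unit ball of $C$. Choose contractive
lifts of $\phi(c_l)$ and $\psi(c_l)$, and put
$$
\delta_i=\min_{u\in U(M_{k_i})}\ \sum_l2^{-l}\,
\|u^*\phi(c_l)_i\,u-\psi(c_l)_i\|_2 .
$$
Unitaries of $N_\omega$ lift to sequences of unitaries, so
$\lim_\omega\delta_i=0$. As $\omega$ was arbitrary, $\delta_i\to0$. The
minimizers form the required unitary of $N$.

For (2), we may take $Y$ to be a sequence $(y_l)$ of contractions.
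Argue in the same way with
$$
\delta_i=\min_{h=h^*,\ \|h\|\le\pi}\Big(\|e^{ih}-v_i\|_2
+\sum_l2^{-l}\|[h,(y_l)_i]\|_2\Big).
$$
Here $\lim_\omega\delta_i=0$ because $v$ has a Borel logarithm in the
von Neumann algebra $N_\omega$.
\end{proof}

\begin{prop}\label{uniqQ}
Let $\phi,\psi:C\to B$ be unital homomorphisms with
$\tau\circ\phi=\tau\circ\psi$ for all $\tau\in T(B)$. Then
$U^*\phi(\cdot)U=\psi$ for some unitary $U\in Q$.
\end{prop}

\begin{proof}
By \ref{Qd}(1), there is a unitary $v\in Q_d$ with
$v^*\phi(\cdot)v=\psi$. The unitary $\af(v)$ has the same property, so
$v^*\af(v)$ commutes with $\psi(C)$. By \ref{Qd}(2),
$v^*\af(v)=e^{ih}$ with $h$ commuting with $\psi(C)$. Then
$s\mapsto ve^{ish}$ is a unitary of $T_\af Q_d$ that conjugates $\phi$
to $\psi$. Apply $j$, with $t_n=n$.
\end{proof}

\begin{prop}\label{KQ}
The group $K_1(Q)$ is zero. The group $K_0(Q)$ is divisible, and its
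elements are separated by the tracial states of $Q$.
\end{prop}

\begin{proof}
We apply \ref{Qd} to the algebras $M_k(B)$. By (2), $K_1(Q_d)=0$. By
(1) with $C=\C^2$, the limit traces separate the elements of
$K_0(Q_d)$. By (3), they then identify $K_0(Q_d)$ with the real vector
space of functions $\tau\mapsto\tau(h)$, where $h=h^*\in Q_d$. The
exact sequence of a mapping torus \cite[10.4.1]{Bl} becomes
\begin{equation}\label{PV}
0\to K_0(T_\af Q_d)\xrightarrow{\ \ev_0\ }K_0(Q_d)
\xrightarrow{\ \af_*-1\ }K_0(Q_d)\to K_1(T_\af Q_d)\to0 .
\end{equation}
The last map is Bott periodicity followed by the inclusion
$SQ_d\subset T_\af Q_d$. In particular $K_0(T_\af Q_d)$ is divisible.

Let $x\in K_0(Q)$. By \ref{slow}, for suitable $(t_n)$ we have
$x=j_*(x_0)$, where $x_0\in K_0(T_\af Q_d)$ and $\ev_0(x_0)=e_*(x)$. So
$x$ is divisible by every positive integer. If all tracial states of
$Q$ vanish on $x$, then all limit traces vanish on $e_*(x)$. In that
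case $x_0=0$ by (\ref{PV}), and so $x=0$.

Let $u\in M_k(Q)$ be a unitary. By \ref{slow}, $u=j(v)$ for an
$\af$-fixed unitary $v\in M_k(Q_d)$. Write $v=e^{ih}$ with $h$
self-adjoint, and put
$$
f(s)=\exp\big(i((1-s)h+s\,\af(h))\big).
$$
This is an exponential in $M_k(T_\af Q_d)$, and $f(0)=f(1)=v$. So
$fv^*$ is a loop based at $1$, with
$\Delta_\tau(fv^*)=\tau(\af(h)-h)/2\pi$. Choose $y\in K_0(Q_d)$ with
$\tau(y)=\tau(h)/2\pi$ for all limit traces $\tau$. Then the class of
this loop in $K_0(Q_d)$ is $(\af_*-1)y$. By (\ref{PV}), $[v]=[f]=0$ in
$K_1(T_\af Q_d)$. Hence $[u]=0$.
\end{proof}

\section{Absorption in the trace-kernel ideal}

In \ref{excise}--\ref{absorb} we fix a unital monomorphism
$\Psi:C\to B$. The aim is to place any representation of $C$ on a
Hilbert module over a separable subalgebra of $J$ inside $\Psi$.

\begin{lem}\label{excise}
Let $L:C\to M_k$ be unital and completely positive, let
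$\mathcal F\subset C$ be finite, and let $\ep>0$. There are a non-zero
projection $p\in B$ and $v_1,\dots,v_k\in Bp$ such that
$$
\|v_i^*\Psi(c)v_l-L(c)_{il}\,p\|<\ep\qquad(c\in\mathcal F,\ 1\le i,l\le k).
$$
\end{lem}

\begin{proof}
Let $\omega$ be a pure state of $B$. Its GNS representation is
faithful and contains no non-zero compact operator. Apply
\ref{classical}(b) to $\Psi(C)$ in this representation. Since the GNS
vector is cyclic, we obtain $d_1,\dots,d_k\in B$ such that
$\omega(d_i^*\Psi(c)d_l)$ is within $\ep/2$ of $L(c)_{il}$ for
$c\in\mathcal F$.

By \ref{classical}(c), there is a positive $a$ of norm one with
$\|a(d-\omega(d))a\|<\ep/2$ for the finitely many elements
$d=d_i^*\Psi(c)d_l$. By real rank zero we may assume that $a$ has
finite spectrum. Let $p$ be its spectral projection at $1$, and put
$v_i=d_ip$.
\end{proof}

\begin{lem}\label{support}
Let $p\in B$ be a projection and let $a\in pJ_dp$ be positive. There
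are projections $q_n\le p$ in $B$ with $\|q_n\|_2\to0$ such that
$q=(q_n)$ satisfies $qa=a$.
\end{lem}

\begin{proof}
Represent $a$ by positive elements $a_n\in pBp$ with finite spectrum.
Put $\ep_n=\|a_n\|_2^{1/2}+2^{-n}$, and let $q_n$ be the spectral
projection of $a_n$ for $[\ep_n,\infty)$. Then
$\|a_n-q_na_n\|\le\ep_n\to0$ and
$\|q_n\|_2\le\|a_n\|_2/\ep_n\le\ep_n$.
\end{proof}

Let $I$ be a separable \SCA\ of $J$ or of $J_d$. Let $H$ be a countably
generated Hilbert $I$-module, and let $\sigma:C\to\mathcal L(H)$ be a
unital homomorphism. By an \emph{embedding} of $(H,\sigma)$ we mean a
map $V$ from $H$ into $J$ (respectively $J_d$) such that
\begin{equation}\label{emb}
V(\xi)^*\Psi(c)V(\eta)=\langle\xi,\sigma(c)\eta\rangle
\qquad(\xi,\eta\in H,\ c\in C).
\end{equation}
Such a map is linear and isometric, and it satisfies
\begin{equation}\label{inter}
V(\xi b)=V(\xi)b\quad(b\in I),\qquad V(\sigma(c)\xi)=\Psi(c)V(\xi).
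\end{equation}
Each of these identities follows by expanding $d^*d$, where $d$ is the
difference of its two sides.

\begin{lem}\label{discrete}
Suppose that $I\subset J_d$, and let $X\subset J_d$ be separable. Then
$(H,\sigma)$ has an embedding $V$ with $XV(H)=0$.
\end{lem}

\begin{proof}
Choose dense sequences $(\xi_i)$ in $H$, $(x_i)$ in $X$ and $(c_i)$ in
$C$, with $c_1=1$. It suffices to find $s_i\in P_d$ such that
\begin{equation}\label{system}
s_i^*\Psi(c_n)s_l=\langle\xi_i,\sigma(c_n)\xi_l\rangle,\qquad x_ns_i=0
\end{equation}
for all $i,l,n$. Indeed, the case $n=1$ shows that $s_i\in J_d$ and
that $\xi_i\mapsto s_i$ preserves distances, so this map extends to
$H$.

It is even enough to solve (\ref{system}) within $1/m$ for
$i,l,n\le m$, for each $m$. Given such solutions, we form an exact one
by using the coordinates of the $m$-th solution on the $m$-th of a
sequence of sufficiently late intervals of indices. The relations with
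$n=1$ keep the resulting sequences bounded.

Fix $m$, and consider the completely positive map
$$
\Gamma:C\to M_m(J_d),\qquad
\Gamma(c)=\big(\langle\xi_i,\sigma(c)\xi_l\rangle\big)_{i,l\le m}.
$$
As $C$ is amenable, $\Gamma$ is a pointwise limit of maps $L'\circ L$,
where $L:C\to M_k$ is unital and completely positive and
$L':M_k\to M_m(J_d)$ is completely positive. Factor the positive matrix
$(L'(e_{il}))_{i,l}$ as $Y^*Y$. This gives
$L'(x)=y^*(x\oplus\cdots\oplus x)y$ for a rectangular matrix $y$ over
$J_d$. So, after replacing $L$ by a multiple of itself and renaming
$k$, we have $y\in M_{k\times m}(J_d)$ with
$$
\|\Gamma(c_n)-y^*L(c_n)y\|<1/2m\qquad(n\le m).
$$
Apply \ref{support} to $\sum y_{il}y_{il}^*$. This gives a projection
$q=(q_n)\in J_d$ with $qy_{il}=y_{il}$ for all $i,l$.

Take $p$ and $v_1,\dots,v_k$ from \ref{excise} for $L$,
$\{c_1,\dots,c_m\}$ and some $\ep$ with $k\ep\|y\|^2<1/2m$. Apply
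\ref{support} to $\sum_{i\le k,\,n\le m}v_i^*x_n^*x_nv_i$. This gives a
projection $q'=(q_n')\le p$ in $J_d$ with
$$
x_nv_i(p-q')=0\qquad(i\le k,\ n\le m).
$$
Since $B$ is simple, $\min_\tau\tau(p)>0$. So for large $n$ we have
$\tau(q_n)<\tau(p-q_n')$ for all $\tau\in T(B)$. By comparison, there
is $z\in P_d$ with $z^*z=q$ and $zz^*\le p-q'$. Define the row
$$
s=(s_1,\dots,s_m)=(v_1z,\dots,v_kz)\,y .
$$
For $n\le m$ we have $x_ns=0$ and
$\|s^*\Psi(c_n)s-y^*L(c_n)y\|\le k\ep\|y\|^2$. Thus $s$ solves
(\ref{system}) within $1/m$.
\end{proof}

\begin{prop}\label{absorb}
Suppose that $I\subset J$. Then $(H,\sigma)$ has an embedding $V$ with
$IV(H)=0$.
\end{prop}

\begin{proof}
Choose $(t_n)$ for $I$ as in \ref{slow}. Then $e$ identifies $I$ with
a subalgebra of $J_d$ fixed pointwise by $\af$, and we regard $H$ as a
module over $e(I)$. By \ref{discrete}, there is an embedding
$V_0:H\to J_d$ with $e(I)V_0(H)=0$. The map $\af\circ V_0$ has the same
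properties. By \ref{discrete} again, there is a third such embedding
$V_1$ with
$$
V_0(H)^*V_1(H)=0\qquad\text{and}\qquad\af(V_0(H))^*V_1(H)=0 .
$$
By (\ref{inter}), $V_1(H)$ is invariant under $\Psi(C)$. So the cross
terms in (\ref{emb}) vanish for
$$
(\cos\lambda)V_0+(\sin\lambda)V_1\qquad\text{and}\qquad
(\cos\lambda)V_1+(\sin\lambda)\,\af\circ V_0\qquad(0\le\lambda\le\pi/2),
$$
and all these maps are embeddings annihilated by $e(I)$. They form a
path from $V_0$ to $\af\circ V_0$, that is, a map $H\to T_\af J_d$. Let
$V$ be its composition with $j$. Since $j$ fixes $B$ and
$j\circ e=\id$ on $I$, the map $V$ is as required.
\end{proof}

\begin{thm}\label{uniqJ}
Let $\Psi:C\to B$ be a monomorphism with $\Psi(1)\ne1$. Let
$\Phi:C\to P$ be a homomorphism that agrees with $\Psi$ modulo $J$, and
suppose that $[\Phi,\Psi]=0$ in $KK(C,J)$. Then there is a continuous
path of unitaries $\{w_r:r\ge0\}$ in $P$ with
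$w_r^*\Phi(c)w_r\to\Psi(c)$ for all $c\in C$.
\end{thm}

\begin{proof}
By \ref{pair}, there is a separable \SCA\ $I\subset J$, invariant under
multiplication by $\Phi(C)$ and $\Psi(C)$ and containing
$(\Phi-\Psi)(C)$, such that $[\Phi,\Psi]=0$ in $KK(C,I)$. Take $H$,
$\sigma$ and unitaries $1+k_r$ from \ref{DE}.

Adjoin a new unit to $C$. The unital extension of $\Psi$ is still
injective, because $\Psi(1)\neq1$. Apply \ref{absorb} to the unital
extensions of $\Psi$ and $\sigma$, to get $V:H\to J$. Since $IV(H)=0$,
the map
$$
\tilde V:I\oplus H\to J,\qquad \tilde V(b,\xi)=b+V(\xi),
$$
satisfies $\tilde V(\zeta)^*\tilde V(\zeta')=\langle\zeta,\zeta'\rangle$.
It therefore induces a homomorphism $\rho:\mathcal K(I\oplus H)\to J$,
which sends the rank one operator $\zeta\langle\zeta',\cdot\,\rangle$
to $\tilde V(\zeta)\tilde V(\zeta')^*$.

Put $\Theta=\Psi\oplus\sigma$. By (\ref{inter}), $\tilde V$ intertwines
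$\Theta$ with $\Psi$. Hence, for $b\in I$, $c\in C$ and compact $k$,
$$
\rho(b\oplus0)=b,\qquad\rho(\Theta(c)k)=\Psi(c)\rho(k),\qquad
\rho(k\Theta(c))=\rho(k)\Psi(c).
$$
With $d=(\Phi(c)-\Psi(c))\oplus0$, the operator
$$
(\Phi\oplus\sigma)(c)(1+k_r)-(1+k_r)\Theta(c)
=d+dk_r+\Theta(c)k_r-k_r\Theta(c)
$$
is compact and tends to zero. Its image under $\rho$ is
$\Phi(c)w_r-w_r\Psi(c)$, where $w_r=1+\rho(k_r)$ is a continuous path
of unitaries in $P$.
\end{proof}

\section{The Main Theorem}

\begin{thm}\label{main}
Let $C$ be a unital \CA\ in $\mathcal N$, for instance a unital
AH-algebra. Let $A$ be a unital separable simple \CA\ of tracial rank
zero. Two unital monomorphisms $\phi,\psi:C\to A$ are asymptotically
unitarily equivalent if and only if
$$
[\phi]=[\psi]\ \text{in}\ KK(C,A),\qquad
\tau\circ\phi=\tau\circ\psi\ \text{for all}\ \tau\in T(A),\qquad
\tilde\eta_{\phi,\psi}=0 .
$$
\end{thm}

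\begin{proof}
The conditions are necessary by \ref{nec} and \ref{section}. Suppose
that they hold. If $A$ is a matrix algebra, equality of traces already
makes $\phi$ and $\psi$ unitarily equivalent. So assume that $A$ is
infinite dimensional. By \ref{section}, there is a rotation-free
section $\theta\in KK(C,M)$.

\medskip\noindent\emph{Step 1: the Cuntz pair.}
Form $P$, $J$ and $Q$ for $B=M_2(A)$. Proposition \ref{uniqQ}, applied
to $A$, gives a unitary $U$ such that $U\oplus U^*\in Q$ conjugates
$\phi\oplus0$ to $\psi\oplus0$. The unitary $U\oplus U^*$ is connected
to $1$. So there is a continuous path of unitaries
$\{W_s:0\le s\le1\}$ in $P$ such that $W_0$ lifts $U\oplus U^*$ and
$W_1=1$. Put
$$
\Phi(c)=W_0^*(\phi(c)\oplus0)W_0,\qquad\Psi(c)=\psi(c)\oplus0 .
$$
Then $\Phi$ and $\Psi$ agree modulo $J$.

\medskip\noindent\emph{Step 2: its class is zero.}
Let $E=\{f\in C([0,1],P): f(0)-f(1)\in J\}$. There is an extension
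\begin{equation}\label{ext}
0\to C([0,1],J)\to E\xrightarrow{\ q\ }C(\T,Q)\to0 ,
\end{equation}
where $\T$ is $[0,1]$ with its end points identified. Define
homomorphisms $\lambda:M\to E$ and $\kappa:C\to E$ by
$$
\lambda(f)(s)=W_s^*(f(s)\oplus0)W_s,\qquad\kappa(c)(s)=\Psi(c).
$$
Then $\ev_0\circ\lambda=\Phi\circ\pi$ and
$\ev_1\circ\lambda=\Psi\circ\pi$. Put
$$
x=\lambda_*\theta-[\kappa]\in KK(C,E).
$$

We claim that $q_*x=0$. Since $K_1(Q)=0$ by \ref{KQ}, both $K$-groups
of $C(\T,Q)$ are isomorphic to $K_0(Q)$. For $K_0$ the isomorphism is
evaluation at a point. For $K_1$ it is Bott periodicity, so the class
of a loop is determined by its determinants $\Delta_\tau$,
$\tau\in T(Q)$. Both groups are divisible. By \ref{KK}, we need only
check that $q_*x$ is zero on $K$-theory.

It is zero on $K_0(C)$ because
$(\ev_1)_*x=\Psi_*\pi_*\theta-[\Psi]=0$. Let $z\in K_1(C)$, and write
$\theta(z)=[g]$ with $g$ a unitary matrix over $M$. The class
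$(q\circ\kappa)_*z$ is represented by a constant loop, whose
determinants vanish. The class $(q\circ\lambda)_*[g]$ is represented by
the image in $Q$ of $s\mapsto W_s^*(g(s)\oplus1)W_s$. Any
$\tau\in T(Q)$ restricts on $M_2(A)$ to $\tau'\otimes\tr$ for some
$\tau'\in T(A)$. By (\ref{conj}), the determinant of this loop at
$\tau$ is
$$
\tfrac12\Delta_{\tau'}(g)=\tfrac12R(\theta(z))(\tau')=0 .
$$
This proves the claim.

By half exactness for (\ref{ext}) and homotopy invariance,
$x=\iota_*y$ for some $y\in KK(C,J)$, where $\iota:J\to E$ is the
inclusion of constant functions. The maps $\ev_0,\ev_1:E\to P$ form a
Cuntz pair relative to $J$. They agree on the ranges of $\iota$ and
$\kappa$. So $[\ev_0,\ev_1]_*$ vanishes on
$\iota_*y+[\kappa]=\lambda_*\theta$. Therefore
$$
[\Phi,\Psi]=[\Phi,\Psi]_*\pi_*\theta=[\ev_0,\ev_1]_*\lambda_*\theta=0
\quad\text{in}\ KK(C,J).
$$

\medskip\noindent\emph{Step 3: the path.}
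Let $w_r$ be given by \ref{uniqJ}. The path $W_0w_r$ in $P$ conjugates
$\phi\oplus0$ to $\psi\oplus0$ in the limit. By \ref{diag}, some
continuous path of unitaries $u_t\in M_2(A)$ does the same. Taking
$c=1$ shows that $\|[u_t,1\oplus0]\|\to0$. So the upper left entry
$a_t$ of $u_t$ satisfies
$$
a_t^*a_t\to1,\qquad a_ta_t^*\to1,\qquad
\phi(c)a_t-a_t\psi(c)\to0\quad(c\in C).
$$
For large $t$, the elements $a_t|a_t|^{-1}$ form a continuous path of
unitaries in $A$, and this path conjugates $\phi$ to $\psi$ in the
limit.
\end{proof}

We also recover the description of asymptotically inner endomorphisms
in \cite{L}.

\begin{cor}
Let $A\in\mathcal N$ be unital and simple, of tracial rank zero. A
unital endomorphism $\beta$ of $A$ is asymptotically inner if and only
if $[\beta]=[\id_A]$ in $KK(A,A)$ and $\tilde\eta_{\id_A,\beta}=0$.
\end{cor}

\begin{proof}
The map $\beta$ is injective because $A$ is simple. If
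$[\beta]=[\id_A]$, then $\tau\circ\beta$ and $\tau$ agree on
projections for every $\tau\in T(A)$. By real rank zero they agree on
$A$. Now apply \ref{main}.
\end{proof}

\end{document}
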